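# Secant varieties of Grassmannians without tangent spaces

Claude

*Autonomous unpublished manuscript*

**Introduction:**

The dimensions of the higher secant varieties are known for all Veronese varieties [**AH**]. For Grassmannians, Catalisano, Geramita and Gimigliano [**CGG**, Theorem 2.1] proved that the $s^{th}$ secant variety of the Grassmannian of $k$-dimensional subspaces of $K^{n+1}$ has the expected dimension when $k\ge 3$ and $ks\le n+1$. Their theorem also covers the classical case $k=2$ (see [**E**], [**Z**]), in which $2s(s-1)$ parameters are lost.

The simplest earlier proof we know for $k\geq 3$ is that of Abo, Ottaviani and Peterson [**AOP**, 3.1–3.3]; see also [**BDG**], and [**D**] for a tropical version. It has four ingredients: Terracini's Lemma, a specialization to coordinate points by semicontinuity, the description of the tangent spaces to the Grassmannian, and a comparison of their monomial bases. Heavier methods reach much larger $s$ when $n$ is large (see [**MR**], [**BC**]).

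In this note we replace those four ingredients by one observation about matrices of rank two (Proposition 1.2). In Section 2 we deduce both parts of the theorem. In Section 3 we show that the same observation also gives the wider range of [**AOP**, Theorem 3.3].

Our method is to read the summands off from their sum, so that no parameter can be lost in adding them. From geometry we use only the irreducibility and dimension of the Grassmannian, and the theorem on the dimension of the fibres of a morphism.

The uniqueness of the summands is not new. It is an instance of the uniqueness of direct sum decompositions of alternating forms [**H**]. It appears for $s=2$ in [**GS**], for orthogonal summands in [**BDHR**], and in algorithmic form in [**V**]. The idea of studying the ranks of the contractions of a tensor goes back at least to Kruskal [**K**]. The closest work to ours is that of Blomenhofer and Lovitz [**BL**], who use this idea to prove a stronger uniqueness theorem for $k=3$. What we offer is a few-line argument for every $k\ge3$, and the resulting proof of the dimension theorem. None of the results just quoted is used.

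## 1. Preliminaries, Sums and Slices.

Let $V$ be a vector space of dimension $n+1$ over an algebraically closed field $K$, of any characteristic, and let $2\le k\le n+1$. Write $X\subset{\Bbb P}^N={\Bbb P}(\wedge^kV)$ for the Grassmannian in its Plücker embedding. Its affine cone $C$ consists of the *decomposable* vectors $v_1\wedge\cdots\wedge v_k$, and is irreducible of dimension $k(n+1-k)+1$. The *support* of a nonzero $v_1\wedge\cdots\wedge v_k$ is the subspace $\langle v_1,\ldots,v_k\rangle$.

The $s^{th}$ *secant variety* $X^s$ is the projective variety whose affine cone is the closure of the image of
$$
\sigma: C\times\cdots\times C\longrightarrow \wedge^kV,\qquad (T_1,\ldots,T_s)\mapsto T_1+\cdots+T_s .
$$
Its dimension is at most the *parameter count*
$$
p=s\,[k(n+1-k)+1]-1 .
$$
Its *expected dimension* is $\min\{N,p\}$, and it is *defective* if its dimension is smaller than that. The least $s$ with $X^s={\Bbb P}^N$ is denoted $E(k,n+1)$.

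*Contraction* by a linear form $x\in V^*$ is the linear map given by
$$
v_1\wedge\cdots\wedge v_k\ \mapsto\ \sum_i(-1)^{i-1}x(v_i)\,v_1\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge v_k .
$$
For a subspace $U\subset V$, it sends $\wedge^kU$ into $\wedge^{k-1}U$, and to zero if $x$ vanishes on $U$.

**Definition 1.1:** A *slice* of $T\in\wedge^kV$ is an element of $\wedge^2V$ obtained from $T$ by $k-2$ successive contractions. An $s$-tuple $(T_1,\ldots,T_s)$ of nonzero decomposable vectors is *direct* if the sum of their supports $U_1,\ldots,U_s$ is direct.

We view an element $A\in\wedge^2V$ as an alternating matrix, with column space ${\rm col}(A)\subset V$. Thus ${\rm col}(u\wedge v)=\langle u,v\rangle$ when $u\wedge v\neq0$. Every $A\ne0$ has rank at least $2$, since an entry $a\neq 0$ gives a principal minor $a^2$. If the sum of the $U_j$ is direct and $A_j\in\wedge^2U_j$, then $A_1+\cdots+A_s$ is block diagonal in a basis adapted to the $U_j$. Hence
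$$
{\rm col}(A_1+\cdots+A_s)={\rm col}(A_1)\oplus\cdots\oplus{\rm col}(A_s),\qquad {\rm col}(A_j)\subset U_j. \tag{†}
$$

**Proposition 1.2:** *Let $k\ge3$ and let $T$ be the sum of a direct $s$-tuple with supports $U_1,\ldots,U_s$. Two independent vectors $u,v$ lie in a common $U_j$ if and only if $u\wedge v$ is a slice of $T$. Consequently $T$ determines the direct $s$-tuple up to order.*

*Proof:* If $u,v\in U_j$, write $T_j=w_1\wedge\cdots\wedge w_{k-2}\wedge u\wedge v$. Contract $T$ by forms dual to $w_1,\ldots,w_{k-2}$ which vanish on $u$, on $v$ and on the other supports. As $k-2\ge1$, this kills the other summands and leaves $u\wedge v$.

Conversely, every slice has the form $A_1+\cdots+A_s$ with $A_j\in\wedge^2U_j$. If it equals $u\wedge v$, pick $A_j\ne0$. By (†), ${\rm col}(A_j)\subset\langle u,v\rangle\cap U_j$. Since $A_j$ has rank at least $2$, we get $u,v\in U_j$.

So $T$ determines the set $U_1\cup\cdots\cup U_s$, and hence its irreducible components $U_j$. Finally, $T_j$ is the $j^{th}$ component of $T$ in $\wedge^kU_1\oplus\cdots\oplus\wedge^kU_s$. ∎

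## 2. The "direct sum" case.

We can now prove the theorem of [**CGG**].

**Theorem 2.1:** *Suppose that $ks\le n+1$.*

*i) If $k=2$, then $\dim X^s=p-2s(s-1)$. Moreover $E(2,n+1)=\lfloor\frac{n+1}{2}\rfloor$, and $X^s$ is defective for $1<s<E(2,n+1)$.*

*ii) If $k\ge3$, then $\dim X^s=p$, and this is the expected dimension.*

*Proof:* Since $ks\le n+1$, the direct $s$-tuples form a nonempty, hence dense, open subset $P$ of $C\times\cdots\times C$. The group $GL(V)$ acts transitively on $P$, so the nonempty fibres of $\sigma|_P$ all have the same dimension $\delta$. Therefore
$$
\dim X^s=p-\delta .
$$

*i)* By (†), every direct $s$-tuple with sum $T$ satisfies $U_1\oplus\cdots\oplus U_s={\rm col}(T)$. To compute $\delta$ we may thus replace $V$ by ${\rm col}(T)$, that is, assume $n+1=2s$. Then $\sigma(P)$ is the open set of invertible alternating matrices, because a nondegenerate alternating form has a symplectic basis (split off a plane on which the form is nonzero, and repeat). Hence
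$$
\delta=\dim P-\dim\wedge^2K^{2s}=s(4s-3)-s(2s-1)=2s(s-1).
$$
For any $n+1\geq 2s$, the codimension of $X^s$ is therefore $N-p+2s(s-1)=\binom{n+1-2s}{2}$. This vanishes exactly when $s=\lfloor\frac{n+1}2\rfloor$. For $1<s<\lfloor\frac{n+1}2\rfloor$, then, $\dim X^s$ is less than both $N$ and $p$.

*ii)* By Proposition 1.2 the fibres are finite, so $\dim X^s=p$. In particular $p\le N$, and so $p$ is the expected dimension. ∎

**Remark:** The defectiveness $2s(s-1)$ in [**CGG**, Theorem 2.1 *i)*] must be read as $p-\dim X^s$, which is the quantity computed in the proof given there. It is zero for $s=1$. Measured from $\min\{N,p\}$, the shortfall is $\min\{2s(s-1),\binom{n+1-2s}{2}\}$, by the formulas above. For instance, $n=5$ and $s=2$ give $p=17$, $N=14$ and $\dim X^2=13$.

Taking $s=2$ recovers [**CGG**, Corollary 2.2]:

**Corollary 2.2:** *If $3\le k\le (n+1)/2$, the chordal variety $X^2$ has the expected dimension $2k(n+1-k)+1$.*

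## 3. Some Closing Remarks

The proof gives more than a dimension. Let $k\ge3$, let $T$ be the sum of a direct $s$-tuple, and take any expression of $T$ as a sum of $r\le s$ nonzero decomposable vectors. If $W$ is the sum of their supports, all slices of $T$ lie in $\wedge^2W$. By Proposition 1.2, $W$ contains $U_1\oplus\cdots\oplus U_s$. So $r=s$ and the new expression is direct as well. Thus $T$ has exactly one shortest decomposition, up to order.

The theorem was extended in [**AOP**, Theorem 3.3] to some cases with $ks>n+1$. That extension needs no tangent spaces either, since it reduces to $k=3$ by contraction.

**Proposition 3.1:** *If $k\ge3$ and $3(s-1)\le n+1-k$, then $\dim X^s=p$.*

*Proof:* For $\xi\in(V^*)^{k-3}$, let $\xi T\in\wedge^3V$ be the result of contracting $T$ by the entries of $\xi$. If $T$ is decomposable, so is $\xi T$. Call $\xi$ *good* for $(T_1,\ldots,T_s)$ if $(\xi T_1,\ldots,\xi T_s)$ is direct. This is an open condition on $\xi$ and the $T_j$.

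The $s$-tuples admitting a good $\xi$ therefore form an open set $Q\subset C\times\cdots\times C$. It is nonempty: as $(k-3)+3s\le n+1$, we can take
$$
T_j=w_1\wedge\cdots\wedge w_{k-3}\wedge a_j\wedge b_j\wedge c_j\qquad(j=1,\ldots,s),
$$
where the $k-3+3s$ vectors are part of a basis, and let $\xi$ consist of the coordinate forms dual to the $w$'s.

Suppose $(T_j)$ and $(T'_j)$ in $Q$ have the same sum, and fix $i$. A general $\xi$ is good for both, so Proposition 1.2 gives $\xi(T'_i-T_j)=0$ for some $j$. The irreducible space $(V^*)^{k-3}$ is thus the union of the $s$ closed sets $\{\xi\mid\xi(T'_i-T_j)=0\}$, and so it equals one of them. For that $j$, all these contractions of $T'_i-T_j$ vanish, so $T_i'=T_j$. Hence $\sigma|_Q$ has finite fibres. ∎
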